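\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\sign}{sign}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{Global Dominance of Seasonal Forcing in the smooth and piecewise smooth Ghil--Zaliapin--Thompson ENSO models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Ghil--Zaliapin--Thompson model of the El Ni\~no--Southern Oscillation and its piecewise smooth limit have a period-one orbit when the seasonal forcing strength $c$ is large. For the piecewise smooth model, Bolduc-St-Aubin and Humphries found the curve on which this orbit loses linear stability; for large delay $\tau$ it satisfies $c=8\tau/\pi+O(1)$. We locate the boundary of \emph{global} stability, with an error that tends to zero as $\tau$ grows. For an explicit constant $\gamma\approx3.45$ and an explicit periodic function $\Gamma$, the orbit attracts every solution if $c\geq\gamma(\tau+\Gamma(\tau))+C\tau^{-1/3}$, whereas an open set of solutions sustains large oscillations if $c\leq\gamma(\tau+\Gamma(\tau))-C\tau^{-1/2}$. The result holds for both models, uniformly in the coupling strength, and includes integer and half-integer delays. It yields a region of bistability whose width is proportional to the delay. We also show that, at every point of the torus bifurcation curve of the piecewise smooth model, orbits of odd period branch into the stable side, so that this curve is nowhere the boundary of global stability.
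\end{abstract}

\section{Introduction}

This paper concerns the periodically forced delay differential equation
\begin{equation}\label{eq:model}
h'(t)=-N(h(t-\tau))+c\cos(2\pi t),\qquad
N(h)=\begin{cases}\tanh(\kappa h),&1\leq\kappa<\infty,\\ \sign(h),&\kappa=\infty,\end{cases}
\end{equation}
with $\tau>0$, $c\geq0$ and $\sign(0)=0$. For finite $\kappa$ this is the Ghil--Zaliapin--Thompson (GZT) model \cite{GZT} of the El Ni\~no--Southern Oscillation (ENSO). For $\kappa=\infty$ it is the piecewise smooth GZT (psGZT) model of Bolduc-St-Aubin and Humphries \cite{BH}. Time is measured in years and $h$ is a thermocline depth anomaly. The delayed feedback, which models oceanic waves, favours oscillations of period $4\tau$, while the seasons favour period one. We ask how strong the seasons must be to prevail from every initial state.

The local version of this question was studied in \cite{BH}, where the period-one orbit of the psGZT model is constructed and its Floquet multipliers are analysed. Let $\tau>\frac12$ with $2\tau\notin\N$. By \cite[Theorem~4.5]{BH}, as $c$ decreases the orbit loses linear stability on the torus bifurcation curve $\mathbf T$ given by $c=c_T(\tau)$, where
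\begin{equation}\label{eq:cT}
c_T(\tau)^2=\Big(\csc\frac{\pi}{2n}-(-1)^m\Big)^2+4\pi^2\Big(\tau-\frac n4\Big)^2,\qquad m=\lfloor2\tau\rfloor,\quad n=2m+1.
\end{equation}
Thus $c_T(\tau)=8\tau/\pi+O(1)$. The corresponding curve for square wave forcing had been found by Ryan, Keane and Amann \cite{RKA}.

Numerical studies of the GZT model \cite{KKP,KK,SKK} indicate that linear stability does not settle the matter. They find large oscillations coexisting with the stable period-one orbit, until these disappear in a ``fold of tori''. That transition has an intricate resonance structure \cite{KK} and cannot be continued numerically as a curve \cite{SKK}. We know of no earlier rigorous result on its location. Here we prove that, for both models, global stability sets in at
\[
c=\gamma\big(\tau+\Gamma(\tau)\big)+O(\tau^{-1/3}),\qquad \gamma\approx3.45>8/\pi\approx2.55,
\]
where $\gamma$ and the $1$-periodic function $\Gamma$ are given by quadratures and do not depend on $\kappa$.

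Several classical ideas enter the proof. That a fast sinusoid turns a relay into an arcsine nonlinearity is familiar from the theory of dither; see \cite{ZS} for that theory. The periodic orbits of the resulting averaged equation are of the type introduced by Kaplan and Yorke \cite{KY74}, and we compare other solutions with them in the spirit of \cite{KY75}. For smooth monotone feedback such orbits are well understood \cite{CW,LN}. Our averaged feedback is neither Lipschitz nor strictly monotone, so we argue directly. Near the period-one orbit we adapt the $3/2$ argument of Wright and Yorke \cite{Wright,Yorke}.

In Section~\ref{sec:ivp} we bound solutions and prove nonlinear stability of the period-one orbit; Theorem~\ref{thm:local} includes a fully explicit condition for global stability in the psGZT model. Section~\ref{sec:po} describes the periodic orbits and global dynamics of the averaged equation. In Section~\ref{sec:stab} we state the main result, Theorem~\ref{thm:main}, and compare the local and global stability domains. In particular, Theorem~\ref{thm:sub} shows that they differ at every point of $\mathbf T$. The two longer proofs are given in Appendix~\ref{sec:proofs}.

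\section{Initial Value Problems}\label{sec:ivp}

Integration over successive delay intervals extends any continuous function on $[t_0-\tau,t_0]$ to a unique solution, which is Lipschitz for $t\geq t_0$ and satisfies \eqref{eq:model} almost everywhere there. We place no restriction on the zeros of the initial function. Throughout we write
\[
A=\frac c{2\pi},\qquad h(t)=p(t)+A\sin(2\pi t),
\]
so that $p'(t)=-N(h(t-\tau))$ and $|p'|\leq1$ for $t>t_0$.

\begin{prop}\label{prop:bound}
Every solution satisfies $|p(t)|\leq\tau+\frac32$ for all large $t$.
\end{prop}

\begin{proof}
The periodic function $N(1+A\sin2\pi t)$ has positive mean, so $p\geq1$ cannot hold for all large $t$. Suppose that $t_1\geq t_0$, $p(t_1)=1$ and $p\geq1$ on $[t_1,t]$. On this interval $N(h)\geq N(A\sin2\pi\,\cdot)$, and the latter function has integral at least $-\frac12$ over any interval. Hence $p(t)\leq1+\tau+\frac12$. The lower bound is symmetric.
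\end{proof}

For $c\geq2$ we fix a solution $h_*=p_*+A\sin(2\pi t)$ with $h_*(t+\frac12)=-h_*(t)$. For $\kappa=\infty$ we take the orbit of \cite[Theorem~3.8]{BH}. As shown there, since $c^2>1+\pi^2/4$, it vanishes only at the points $\alpha+j/2$, $j\in\Z$, where the upward zero $\alpha$ satisfies
\begin{equation}\label{eq:phase}
A\sin(2\pi\alpha)=(-1)^m(\tau-n/4),\qquad|\alpha|\leq\tfrac14,
\end{equation}
with $m,n$ as in \eqref{eq:cT}. For finite $\kappa$ we apply Schauder's theorem on the set of $1$-Lipschitz functions with $p(t+\frac12)=-p(t)$, to the map sending $p$ to the primitive of $-N(h(t-\tau))$ that has the same symmetry. In both cases $|p_*|\leq\frac14<A$, so $h_*$ takes both signs. We call $h_*$ \emph{globally asymptotically stable} if it is Lyapunov stable in the supremum norm and $h(t)-h_*(t)\to0$ for every solution $h$.

\begin{lem}\label{lem:32}
Let $0<M_0\leq\infty$ and $0<\nu(2\tau+4)\leq\frac32$. Suppose that $\R$ is divided into intervals $I$ of length $\frac12$, called cells, such that
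\begin{equation}\label{eq:cell}
\int_I|N(h_*+U)-N(h_*)|\,dt\leq\nu|U|\quad\text{for all constants }|U|<M_0 .
\end{equation}
If $0<7U<M_0$ and $|h-h_*|\leq U$ on an interval of length $\tau$, then $|h-h_*|<7U$ at all later times, and $h-h_*\to0$.
\end{lem}

\begin{proof}
Let $u=h-h_*$ and $\psi=N(h)-N(h_*)$. Then $u'(t)=-\psi(t-\tau)$ and $\psi u\geq0$. If $|u|\leq M<M_0$ on part of a cell, then the positive and negative parts $\psi_\pm$ each have integral at most $\nu M$ over that part. An interval of length $\tau$ is covered by $k=\lceil2\tau\rceil+1$ cells, and $(k+2)\nu\leq\frac32$.

Let $z\geq t_0+\tau$ be a zero of $u$, with $|u|\leq M<M_0$ on $[z-2\tau,z]$. We claim that
\begin{equation}\label{eq:contract}
|u(t)|\leq(1-2\nu^2)M\quad\text{whenever $t>z$ and $u\neq0$ on }(z,t].
\end{equation}
The cells cut $[z-\tau,z]$ into at most $k$ pieces, which we number from the right. For $t'$ in the $i$th piece, $|u(t')|=|\int_{t'-\tau}^{z-\tau}\psi|\leq(i+1)\nu M$. If, say, $u>0$ on $(z,t]$, then
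\[
u(t)\leq\int_{z-\tau}^z\psi_-\leq M\sum_{i=1}^k\nu\min\{1,(i+1)\nu\}\leq M\int_{2\nu}^{3/2}\min\{1,y\}\,dy=(1-2\nu^2)M .
\]

On the two delay intervals following the given one we have $|u|\leq(1+k\nu)^2U<7U$. Suppose that $|u|$ first reaches $7U$ at a later time $t$. If $u$ has no zero in $[t-\tau,t]$, then $|u|$ is nonincreasing near $t$. If it has one, then \eqref{eq:contract} applies with $M=7U$. Both cases are contradictory.

If $u$ has arbitrarily large zeros, \eqref{eq:contract} gives $\limsup|u|=0$. Otherwise $|u|$ is eventually nonincreasing and $u$ has a limit $U_\infty$. Then eventually $|\psi|\geq|N(h_*+U_\infty)-N(h_*)|$. This periodic function has positive mean unless $U_\infty=0$, and so boundedness of $u$ forces $U_\infty=0$.
\end{proof}

\begin{thm}\label{thm:local}
\textup{(a)} If $\kappa=\infty$ and $c\geq\frac{4\pi}3(\tau+3)$, then $h_*$ is globally asymptotically stable.

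\textup{(b)} There is an absolute constant $c_0$ such that, for $1\leq\kappa\leq\infty$ and $c\geq\max\{c_0,\pi\tau\}$, the orbit $h_*$ is Lyapunov stable and attracts every solution with $|p|\leq A/100$ on some interval of length $\tau$.
\end{thm}

\begin{proof}
(a) Centre the cells at the zeros of $h_*$. Since $A\sin2\pi\alpha=-p_*(\alpha)$,
\[
h_*(\alpha+t)=A\cos(2\pi\alpha)\sin(2\pi t)+p_*(\alpha)(1-\cos2\pi t)+p_*(\alpha+t)-p_*(\alpha).
\]
For $0<|t|\leq\frac14$ we have $1-\cos2\pi t\leq4|t|\leq|\sin2\pi t|$. As $4A\geq\frac83\tau+8$, it follows that
\[
h_*(\alpha+t)/t\geq\sqrt{16A^2-1}-2\geq4A-\tfrac{17}8\geq\tfrac43(2\tau+4).
\]
Hence \eqref{eq:cell} holds with $M_0=\infty$ and $\nu(2\tau+4)=\frac32$.

(b) Centre the cells at the points $j/2$ and take $M_0=A/10$. On the part of a cell where $|\sin2\pi t|\leq\frac14$, the function $h_*$ is monotone with $|h_*'|\geq0.95c$ when $c$ is large. Since $\int_\R|N(y+U)-N(y)|\,dy=2|U|$, this part contributes at most $2|U|/(0.95c)$ to \eqref{eq:cell}. On the rest of the cell $|h_*|\geq A/5$, and the integrand is at most $4e^{-A/5}|U|$. So we may take $\nu=2.2/c$, and then $\nu(2\tau+4)\leq4.4/\pi+8.8/c<\frac32$. Finally $7(A/100+\frac14)<M_0$ for large $c$.
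\end{proof}

\section{Periodic Orbits of the Averaged Equation}\label{sec:po}

For $c>0$ introduce
\[
\epsilon=1/A,\qquad s=\epsilon t,\qquad r=\epsilon\tau=2\pi\tau/c .
\]
The quantity $\epsilon p$ changes by at most $\epsilon$ in a year. Averaging over the year suggests that, as a function of $s$, it is close to a solution of
\begin{equation}\label{eq:avg}
x'(s)=-F(x(s-r)),\qquad F(\xi)=\int_0^1\sign(\xi+\sin2\pi t)\,dt .
\end{equation}
Here $F(\xi)=\frac2\pi\arcsin\xi$ for $|\xi|\leq1$, and $F(\xi)=\sign\xi$ otherwise. Lemma~\ref{lem:avg} will justify the approximation. In this section we study \eqref{eq:avg} itself.

\subsection{Properties of periodic orbits}

The even function $G(\xi)=\int_0^1|\xi+\sin2\pi t|\,dt$ satisfies $G'=F$, $G(0)=2/\pi$, and $G(\xi)=|\xi|$ for $|\xi|\geq1$. Define $\lambda$ on $(2/\pi,\infty)$ by $\lambda(G(\xi))=1/F(\xi)$ for $\xi>0$. For $E>4/\pi$ define the number $R(E)$, and the function $X_E\geq0$ on $[0,R(E)]$, by
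\begin{equation}\label{eq:R}
R(E)=\int_{2/\pi}^{E-2/\pi}\lambda(v)\lambda(E-v)\,dv,\qquad s=\int_{2/\pi}^{G(X_E(s))}\lambda(v)\lambda(E-v)\,dv .
\end{equation}
Write $R=R(E)$ and extend $X_E$ to an odd function on $\R$ with $X_E(2R-s)=X_E(s)$. The substitution $v\mapsto E-v$, followed by differentiation of \eqref{eq:R}, gives
\begin{equation}\label{eq:KY}
G(X_E(s))+G(X_E(R-s))=E,\qquad X_E'(s)=F(X_E(R-s))=-F(X_E(s-R)).
\end{equation}
Thus $X_E$ is a Kaplan--Yorke solution of \eqref{eq:avg}, with delay $r=R(E)$ and period $4R(E)$.

\begin{prop}\label{prop:R}
\textup{(a)} The function $R$ attains its minimum $R_*$ at exactly one point $E_*$, and $1+2/\pi<E_*<R_*<2$. It is $C^1$ on $(1+2/\pi,\infty)$ and $C^2$ near $E_*$, with $R''(E_*)>0$. Moreover $R'(E)>0$ for $E>E_*$, and $R(E)=E$ for $E\geq2$.

\textup{(b)} For $E>1+2/\pi$, the function $X_E(s)$ is $C^1$ in $(E,s)$, has maximum $E-2/\pi$, and crosses the levels $\pm1$ with nonzero slope. The function $Y_E=\partial_EX_E$ is nonnegative on $[0,R(E)]$.
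\end{prop}

\begin{proof}
(a) The point $(\xi,\eta)=(X_E(s),X_E(s-R))$ moves round the curve $G(\xi)+G(\eta)=E$ with angular velocity $(\xi F(\xi)+\eta F(\eta))/(\xi^2+\eta^2)$. For $E\leq1+2/\pi$ the curve lies in $[-1,1]^2$, where this velocity increases strictly along rays. So $R$ is strictly decreasing on $(4/\pi,1+2/\pi]$.

Put $y_0=1-2/\pi$ and $\beta(y)=\lambda(1-y)-1$ for $y<y_0$. Then $\beta$ is continuous, vanishes for $y\leq0$, and is smooth with $\beta'>0$ on $(0,y_0)$. Both $\beta'(y)$ and $\beta(y_0-y)$ are comparable to $y^{-1/2}$ as $y\downarrow0$. Since $\int_{2/\pi}^1\lambda=1$, we have $\int_0^{y_0}\beta=2/\pi$. Expanding the product in \eqref{eq:R} gives
\[
R(E)=E+(\beta*\beta)(2-E),\qquad E\geq1+2/\pi .
\]
Hence $R'(E)=1-(\beta'*\beta)(2-E)$ for $E>1+2/\pi$, and $R''(E)=(\beta'*\beta')(2-E)>0$ on $(1+2/\pi,2)$. We have $R(2)=2$ and $R'(2)=1$. By Fatou's lemma $R'(E)\to-\infty$ as $E\downarrow1+2/\pi$, while $R$ is continuous there by monotone convergence. This proves (a).

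(b) The maximum and the slopes are read off from \eqref{eq:KY}. The function $\lambda'$ is nonpositive and locally integrable on $(2/\pi,\infty)$, with its only singularity at $1$. Since $\lambda$ is continuous at $E-1>2/\pi$, the time $\int_0^\xi\lambda(E-G(\xi'))\,d\xi'$ at which $X_E$ reaches $\xi$ is $C^1$ in $(E,\xi)$ for $|\xi|<E-2/\pi$. It is nonincreasing in $E$ when $\xi\geq0$. The implicit function theorem gives the claims for $|s|<R$. Near $s=R$ we use $X_E(s)=E-G(X_E(R-s))$, and elsewhere the symmetries.
\end{proof}

\subsection{Global dynamics up to the fold}

By Proposition~\ref{prop:R}, the family $X_E$ has a single fold, at $r=R_*$. We now show that no other persistent oscillation precedes it.

\begin{prop}\label{prop:global}
Let $0<r\leq R_*$ and let $x$ be a bounded solution of \eqref{eq:avg} on $\R$. Then either $x(s)\to0$ as $s\to\infty$, or $r=R_*$ and $x$ is a translate of $X_{E_*}$.
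\end{prop}

\begin{proof}
Let $H(s)=G(x(s))+G(x(s-r))$, so that
\[
H'(s)=-F(x(s-r))\big[F(x(s))+F(x(s-2r))\big].
\]
Suppose that $H(s_0)=E>4/\pi$ and $H\leq E$ on $[s_0-2r,s_0]$, and write $R=R(E)\geq r$. We claim that one of the following holds:
\begin{itemize}
\item[(i)] $r=R$, and $x$ agrees with a translate of $X_E$ on $[s_0,\infty)$;
\item[(ii)] $x(s_0)\neq0$, and $H=E$ on a left neighbourhood of $s_0$.
\end{itemize}
On $[s_0-2r,s_0]$ write $x=X_E(\phi)$, with $\phi$ continuous and $|\phi|\leq R$. By \eqref{eq:KY}, the inequality $H\leq E$ gives $|x'|\leq F(X_E(R-|\phi|))=X_E'(\phi)$. So $|\phi'|\leq1$ wherever $|\phi|<R$, and therefore $\phi$ is $1$-Lipschitz. Also $H(s_0)=E$ means that $|\phi(s_0)|+|\phi(s_0-r)|=R$.

If $\phi$ changes by $R$ across $[s_0-2r,s_0-r]$ or across $[s_0-r,s_0]$, then $r=R$ and $\phi$ is affine with slope $\pm1$ on that interval. Then $x$ agrees with a translate of $X_E$ on a whole delay interval, and (i) follows. Otherwise $\phi(s_0)$ and $\phi(s_0-r)$ have the same strict sign, say positive, and $\phi(s_0-2r)>\phi(s_0-r)-R=-\phi(s_0)$. Hence $x(s-r)>0$ and $x(s)+x(s-2r)>0$ near $s_0$. Thus $H'\leq0$ there, which gives (ii).

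Now suppose that $H$ attains its supremum over $\R$, equal to $E>4/\pi$, at $s_0$. If (i) failed at $s_0$, it would fail at all earlier maximum points. By (ii) we would then have $H=E$ and $x\neq0$ on $(-\infty,s_0]$. But then $|x|$ decreases on this half-line at rate at least $F(|x(s_0)|)$, contradicting boundedness. So (i) holds, and in particular $r=R_*$ and $E=E_*$. Passing to a limit of translates, we see that every nonzero bounded solution on $\R$ has $r=R_*$ and $\sup H=E_*$.

Let $x$ be such a solution. If $H=E_*$ along a sequence tending to $-\infty$, then (i) shows that $x$ is a translate of $X_{E_*}$. Otherwise $H<E$ on some closed interval of length $2r$, for some $E\in(4/\pi,E_*)$. Since $R(E)>r$, the claim excludes a first later time at which $H=E$. Every limit of translates $x(s_k+\cdot)$ with $s_k\to\infty$ therefore has $\sup H<E_*$, and so vanishes.
\end{proof}

\section{Global stability of period-one orbits}\label{sec:stab}

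\subsection{The global stability boundary}

The fold $r=R_*$ corresponds to the line $c=2\pi\tau/R_*$. Averaging discards the season in which the delayed signal returns, and this moves the boundary by an amount of order one. The following definition accounts for that shift.

\begin{defn}\label{def:cstar}
Let $X=X_{E_*}$, $Y=Y_{E_*}$, $q=F'(X)$ and $J=\int_0^{R_*}q\,(X')^2\,ds$. Let $\theta(\xi)=\frac\pi2(1-F(\xi))$, which equals $\arccos\xi$ on $[-1,1]$. For $k\geq1$ put
\[
\Gamma_k=\int_0^{R_*}q(s)Z_k(s)\cos\big(k\theta(X(s))\big)\sin\big(k\theta(X(R_*-s))\big)\,ds,\qquad
Z_k=\begin{cases}2Y,&k\text{ odd},\\X'/J,&k\text{ even}.\end{cases}
\]
Then define
\[
\gamma=\frac{2\pi}{R_*},\qquad\Gamma(\tau)=-\frac2{\pi^2}\sum_{k=1}^\infty\frac{\Gamma_k}{k^2}\sin(2\pi k\tau),\qquad c_*(\tau)=\gamma\big(\tau+\Gamma(\tau)\big).
\]
\end{defn}

By Proposition~\ref{prop:R}, $\gamma>\pi$ and $q$ is integrable. The $\Gamma_k$ are therefore bounded, and $\Gamma$ is continuous and $1$-periodic. Rough quadrature gives $E_*\approx1.74$, $R_*\approx1.82$ and
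\[
c_*(\tau)\approx3.45\,\tau-0.9\sin(2\pi\tau)+\text{smaller higher harmonics}.
\]
These decimal values play no role in the proofs.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that the following hold for all $\tau>0$ and $1\leq\kappa\leq\infty$.

\textup{(a)} If $c\geq c_*(\tau)+C\tau^{-1/3}$, then the period-one orbit $h_*$ of \eqref{eq:model} is globally asymptotically stable.

\textup{(b)} If $0\leq c\leq c_*(\tau)-C\tau^{-1/2}$, then for a nonempty open set of initial functions the annual mean $\bar h(t)=\int_t^{t+1}h$ satisfies
\[
\liminf_{t\to\infty}\bar h(t)<-\tau/2,\qquad\limsup_{t\to\infty}\bar h(t)>\tau/2 .
\]
In particular, these solutions do not converge to any period-one orbit.
\end{thm}

The proof is in Appendix~\ref{sec:pfmain}. In outline, Theorem~\ref{thm:local} and Proposition~\ref{prop:global} show that, near the threshold, a solution which is not attracted to $h_*$ must stay close to the fold orbit $X_{E_*}$. We follow it from one zero of its running mean to the next. All directions but one are contracted, and in the remaining direction the solution drifts at a rate whose leading part is a negative multiple of $\epsilon(c-c_*(\tau))/\gamma+R(E)-R_*$. For $c$ above the threshold this drift drives the solution away from the fold orbit. For $c$ below it, the drift changes sign and traps the solution.

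\subsection{Comparison of the local and global stability domains}

Theorems~\ref{thm:local}(b) and~\ref{thm:main}(b) together establish, for large delays, bistability of the kind seen numerically in \cite{KKP,KK,SKK}.

\begin{cor}
Let $1\leq\kappa\leq\infty$ and $\max\{c_0,\pi\tau\}\leq c\leq c_*(\tau)-C\tau^{-1/2}$. Then $h_*$ is asymptotically stable, and an open set of solutions is not attracted to it. This range of $c$ has length $(\gamma-\pi)\tau+O(1)$ as $\tau\to\infty$.
\end{cor}

For the psGZT model the two boundaries differ for moderate delays as well.

\begin{thm}\label{thm:sub}
Let $\kappa=\infty$, $\tau>\frac12$, $2\tau\notin\N$ and $n=2\lfloor2\tau\rfloor+1$. For every $c>c_T(\tau)$ sufficiently close to $c_T(\tau)$, equation \eqref{eq:model} has a solution of prime period $n$ with $h(t+n/2)=-h(t)$. It tends uniformly to $h_*$ as $c\downarrow c_T(\tau)$. In particular, $h_*$ is not globally attracting just above $\mathbf T$.
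\end{thm}

The proof, in Appendix~\ref{sec:pfsub}, reduces the equations for the zeros of such a solution to a second order recurrence. It includes the strongly resonant case $n=3$, that is, $\frac12<\tau<1$.

\section{Summary}

We located the forcing strength at which the seasonal cycle captures every solution of the GZT and psGZT models, up to an error $O(\tau^{-1/3})$. The boundary $c_*(\tau)$ is the same for all coupling strengths $\kappa\geq1$. It is continuous in $\tau$, unlike the linear stability boundary \eqref{eq:cT} of \cite{BH}, and for large delays it lies about $35\%$ higher.

We have not determined the exact boundary at a fixed delay; the computations in \cite{KK} suggest that it has a fine resonance structure. The constant $C$ in Theorem~\ref{thm:main} comes from a compactness argument, and we do not claim that the exponent $\frac13$ is optimal. For delays of a year or two, the information available for the psGZT model is therefore that of Theorems~\ref{thm:local}(a) and~\ref{thm:sub}. It would be interesting to compare $c_*$ with the computed fold of tori in that range.

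\appendix
\section{Proofs of main results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:pfmain}

Implied constants are independent of $\tau$, $c$, $\kappa$ and the solution.

\subsubsection{Averaging to second order}

The kernel $\Lambda(t)=\max\{1-|t|,0\}$ satisfies
\begin{equation}\label{eq:hat}
\sum_{j\in\Z}\Lambda(t+j)=1,\qquad\sum_{j\in\Z}(t+j)\Lambda(t+j)=0 .
\end{equation}
In particular, convolution with $\Lambda$ sends a $1$-periodic function to its mean. Given a solution of \eqref{eq:model}, define
\[
x(\epsilon t)=\epsilon(\Lambda*p)(t),\qquad\cN(\epsilon t)=(\Lambda*N(h))(t).
\]
For $s=\epsilon t$ with $t\geq t_0+1$ we have $x'(s)=-\cN(s-r)$ and $|x(s)-\epsilon p(t)|\leq\epsilon$.

Let $V_\eta$ be the periodic primitive of $F(\eta)-\sign(\eta+\sin2\pi t)$ with mean zero. Its Fourier series is
\[
V_\eta(t)=\frac2{\pi^2}\sum_{k\geq1}k^{-2}\sin(k\theta(\eta))\sin\big(2\pi k(t+\tfrac14)\big).
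\]
Put $\zeta_\pm=-\frac14\pm\theta(\xi)/2\pi$. For $|\xi|<1$ these are the zeros of $\xi+\sin2\pi t$ modulo $1$. Define
\begin{equation}\label{eq:W}
W(\xi,\eta)=\frac12\sum_\pm V_\eta(\zeta_\pm-\tau)=-\frac2{\pi^2}\sum_{k\geq1}\frac{\cos(k\theta(\xi))\sin(k\theta(\eta))}{k^2}\sin(2\pi k\tau).
\end{equation}
Then $W(-\xi,-\eta)=-W(\xi,\eta)$. As $V_\eta(t)$ is Lipschitz in $t$ and in $\theta(\eta)$, the function $W$ is bounded and H\"older continuous with exponent $\frac12$, uniformly in $\tau$.

\begin{lem}\label{lem:avg}
Let $s=\epsilon t$ and $\rho\geq\epsilon$. Suppose that $|\epsilon p-\xi|\leq\rho$ on $[t-1,t+1]$, and put $d=\big||\xi|-1\big|$.

\textup{(a)} We have
\[
|\cN(s)-F(\xi)|\leq\int_{t-1}^{t+1}\big|N(h(t'))-\sign(\xi+\sin2\pi t')\big|\,dt'=O\big(\min\{\rho^{1/2},\rho d^{-1/2}\}\big).
\]

\textup{(b)} Suppose also that $t\geq t_0+1$ and $d>0$. If $|\xi|<1$, suppose that $|\epsilon p-\eta|\leq\rho$ on $[t-\tau-1,t-\tau+1]$. Then, with $\Omega(\rho,d)=\min\{\rho d^{-1/2},\rho^2d^{-3/2}\}$,
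\[
\cN(s)=F(\xi)+F'(\xi)\big[x(s)-\xi+\epsilon W(\xi,\eta)\big]+O\big(\rho^{3/2}d^{-1/2}+\Omega(\rho,d)\big).
\]
\end{lem}

\begin{proof}
The measure $\mu=\frac12dN$ is a symmetric probability measure with second moment at most $1$, and
\[
N(h(t'))=\int\sign\big(\xi+\sin2\pi t'+\ell_y(t')\big)\,d\mu(y),\qquad\ell_y=\epsilon p-\xi+\epsilon y .
\]
On $[t-1,t+1]$ we have $|\ell_y|\leq\rho_y:=\rho(1+|y|)$. For fixed $y$, the integrand therefore differs from $\sign(\xi+\sin2\pi t')$ in $L^1[t-1,t+1]$ by at most
\[
2\big[F(\xi+\rho_y)-F(\xi-\rho_y)\big]=O\big(\min\{\rho_y^{1/2},\rho_yd^{-1/2}\}\big).
\]
Integration in $y$ gives (a).

For (b), note that $\ell_y$ is $\epsilon$-Lipschitz on $[t-1,t+1]$, and continue it by constants outside this interval. We claim that
\begin{multline}\label{eq:crossings}
\int\Lambda(t'-t)\sign\big(\xi+\sin2\pi t'+\ell_y(t')\big)\,dt'-F(\xi)\\
=\tfrac12F'(\xi)\sum_\zeta\Lambda(\zeta-t)\ell_y(\zeta)+O(\Omega(\rho_y,d)),
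\end{multline}
where $\zeta$ runs over the real zeros of $\xi+\sin2\pi t'$. If $\rho_y\geq d/2$, the left side and the first term on the right are both $O(\rho_yd^{-1/2})$, which suffices. If $\rho_y<d/2$ and $|\xi|>1$, both vanish.

In the remaining case, $\ell_y$ affects the sign only where $|\xi+\sin2\pi t'|\leq\rho_y$. This set consists of one interval around each $\zeta$, of length $l=O(\rho_yd^{-1/2})$. A constant perturbation $\ell$ with $|\ell|\leq\rho_y$ changes the integral of the sign over such an interval by
\[
\tfrac12\big[F(\xi+\ell)-F(\xi)\big]=\tfrac12F'(\xi)\ell+O(\rho_y^2d^{-3/2}).
\]
On the interval, $\ell_y$ lies between two constants of the form $\ell_y(\zeta)+O(\epsilon l)$, and $\Lambda(t'-t)=\Lambda(\zeta-t)+O(l)$. The resulting errors are $O(\epsilon ld^{-1/2}+l^2)=O(\rho_y^2d^{-3/2})$, since $d\leq1$. This proves \eqref{eq:crossings}.

Integrate \eqref{eq:crossings} against $\mu$. This replaces $\ell_y(\zeta)$ by $\epsilon p(\zeta)-\xi$, and the error becomes $O(\Omega(\rho,d))$ because $\Omega(\rho_y,d)\leq(1+|y|)^2\Omega(\rho,d)$. If $|\xi|<1$, part (a) at time $t-\tau$ gives
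\[
p(t')=x(s)/\epsilon-F(\eta)(t'-t)+V_\eta(t'-\tau)+O(\rho^{1/2}),\qquad|t'-t|\leq1,
\]
where the constant term is identified by integrating against $\Lambda(t'-t)$. Substitute this into the sum, and apply \eqref{eq:hat} to each of the progressions $\zeta_\pm+\Z$, to obtain (b).
\end{proof}

\subsubsection{The return map}

Let $E$ vary in a small compact neighbourhood of a point of $(1+2/\pi,\infty)$. In this part $X,Y,R$ stand for $X_E,Y_E,R(E)$, and
\[
q=F'(X),\qquad d(s)=\big||X(s)|-1\big|,\qquad\Delta=r-R .
\]
Since $X$ crosses $\pm1$ with nonzero slope, on bounded intervals we have
\begin{equation}\label{eq:ints}
\int d(s)^{-1/2}\,ds=O(1),\qquad\int\Omega(\rho,d(s))\,ds=O(\rho^{3/2}).
\end{equation}

We first record how closeness to $X$ propagates. Let $|\Delta|+\epsilon\leq\rho\leq1$ and $z\in\R$. Then
\begin{equation}\label{eq:step}
\begin{gathered}
\text{if }|\epsilon p(t)-X(\epsilon t-z)|\leq\rho\text{ on an interval of length }\tau,\\
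\text{then }\epsilon p(t)-X(\epsilon t-z)=O(\rho)\text{ on the next such interval.}
\end{gathered}
\end{equation}
Indeed, the first and last year of the new interval contribute $O(\epsilon)$. In between, Lemma~\ref{lem:avg}(a) with $\xi=X(s-z-R)$ gives $x'(s)-X'(s-z)=O(\rho\,d(s-z-R)^{-1/2})$, and \eqref{eq:ints} applies.

Let $s_E\in(0,R)$ satisfy $X(s_E)=1$, and fix $S$ with $R+s_E<S<2R$ for all $E$ under consideration. The \emph{profile} of $x$ at a zero $z\geq S+\epsilon(t_0+1)$ is the function $a(s)=\pm x(z-s)$ in $C[0,S]$. We shall only meet profiles close to $X$, and this fixes the sign.

For $u\in C[0,S]$ and $g\in C(\R)$, define $\tilde v$ on $[-R,2R]$ by
\[
\tilde v(s)=-u(-s)\quad(s<0),\qquad\tilde v(s)=-\int_{-R}^{s-R}q\,(\tilde v+g)\quad(s\geq0),
\]
and put $\cL_E(u,g)(s)=\tilde v(2R-s)-\tilde v(2R)X'(s)$ for $0\leq s\leq S$. We shall use
\begin{equation}\label{eq:g}
g(s)=\epsilon W\big(X(s),X(s-R)\big)-\Delta X'(s).
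\end{equation}

\begin{lem}\label{lem:return}
Let $a$ be the profile at a zero of $x$, and suppose that $\rho=\|a-X\|_\infty+|\Delta|+\epsilon$ is sufficiently small. Then $x$ has a next zero, at distance $2R+O(\rho)$, and the profile there is
\[
a^+=X+\cL_E(a-X,g)+O(\rho^{3/2}).
\]
\end{lem}

\begin{proof}
Shift the variable $s$ so that the zero is at $0$. As $F$ and $W$ are odd, we may assume that $a(s)=-x(-s)$. Let $v=x-X$. By \eqref{eq:step}, $v=O(\rho)$ on $[-S,3R]$. By Lemma~\ref{lem:avg}(a), $v'=O(\rho^{1/2})$ on $[r-S+\epsilon,3R]$, which contains a fixed neighbourhood of $[-s_E,2R]$. Since $X'$ is H\"older continuous with exponent $\frac12$, it follows that
\begin{equation}\label{eq:shift}
x(s+b)=x(s)+bX'(s)+O(\rho^{3/2})\quad\text{for }-s_E\leq s\leq2R,\ b=O(\rho).
\end{equation}

For $|s|\leq R$ we have $x'(s+R)=-\cN(s-\Delta)$. Apply Lemma~\ref{lem:avg}(b) at $s-\Delta$, with $\xi=X(s)$, $\eta=X(s-R)$ and a fixed multiple of $\rho$. The hypothesis on $\eta$ is needed only for $|s|<s_E$, where it holds because $S>R+s_E$. Together with \eqref{eq:shift} and \eqref{eq:ints} this gives
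\[
v'(s+R)=-q(s)\big(v(s)+g(s)\big)
\]
up to an error of norm $O(\rho^{3/2})$ in $L^1[-R,R]$. Since $v(0)=0$, integration over $[-R,0]$ and then over $[0,R]$ shows that $v=\tilde v+O(\rho^{3/2})$ on $[0,2R]$, where $\tilde v$ corresponds to $u=a-X$.

As $x$ is $C^1$-close to $X$ on $[0,3R]$, its next zero is $z^+=2R+O(\rho)$. Since $X'(2R)=-1$, \eqref{eq:shift} gives $z^+=2R+v(2R)+O(\rho^{3/2})$. Using \eqref{eq:shift} once more,
\[
a^+(s)=x(z^+-s)=X(s)+v(2R-s)-v(2R)X'(s)+O(\rho^{3/2}).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:spec}
Let $Lu=\cL_E(u,0)$ and $\ip uv=\int_0^Rquv\,ds$.

\textup{(a)} If $E>E_*$, then $L$ has spectral radius less than $1$ on $C[0,S]$.

\textup{(b)} If $E=E_*$, then the functional $\Pi(u)=\ip{2JY+X'}u$ satisfies $\Pi(Y)>0$. For $g$ of the form \eqref{eq:g}, with any real $\Delta$ and $\epsilon$,
\begin{equation}\label{eq:Pi}
\Pi(\cL_E(u,g))=\Pi(u)+2J\big(\Delta+\epsilon\Gamma(\tau)\big).
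\end{equation}
Moreover, $L$ has spectral radius less than $1$ on $\ker\Pi$.
\end{lem}

\begin{proof}
We have $\|Lu\|_\infty=O(\ip1{|u|})$, so it suffices to work on $[0,R]$. There $q$ is supported in $[0,s_E]$. The operator $Ku(s)=\int_{R-s}^Rqu$ is symmetric for $\ip\cdot\cdot$. Put $\omega=1-X'\geq0$, $g_+(s)=g(s)$ and $g_-(s)=-g(-s)$. On $[0,R]$ the definition of $\cL_E$ reads
\begin{equation}\label{eq:L}
\cL_E(u,g)=Kf+\ip1{u+g_--f}\,\omega,\qquad f=K(u+g_-)+g_+ .
\end{equation}
By \eqref{eq:KY}, $KX'=\omega$ and $\ip1{X'}=1$.

The weight $q$ depends continuously on $E$ in $L^1$; see \eqref{eq:qE} below. We may therefore differentiate the identities $X(s)=\int_{R-s}^RF(X)$ and $X(R)=E-2/\pi$ in $E$. Since $X'(R)=0$, this gives
\begin{equation}\label{eq:Y}
KY=Y-R'\omega,\qquad\ip1Y=1-R' .
\end{equation}

Let $u\geq0$. Then $Ku/X'$ is nondecreasing on $[0,R)$, since $Ku$ is nondecreasing and $X'$ is positive and nonincreasing. The probability measure with density $qX'$ gives mass $\omega(s)$ to $[R-s,R]$. Integrating $Ku/X'$ over this interval gives $K^2u\geq\ip1{Ku}\omega$. By \eqref{eq:L},
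\begin{equation}\label{eq:pos}
Lu\geq\ip1u\,\omega\geq0\quad\text{on }[0,R]\text{ whenever }u\geq0 .
\end{equation}

(a) Here $R'>0$. The function $\phi=Y+R'X'$ is positive on $[0,s_E]$. It satisfies $K\phi=Y$ and $\ip1\phi=1$, so $L\phi=Y$ by \eqref{eq:L} and \eqref{eq:Y}. Hence $L\phi\leq\vartheta\phi$ on $[0,s_E]$ for some $\vartheta<1$, and \eqref{eq:pos} gives $\|L^j\|=O(\vartheta^j)$.

(b) Now $KY=Y$ and $\ip1Y=1$. Thus $\ip Y\omega=\ip Y{KX'}=\ip Y{X'}$, and both equal $\frac12$ because their sum is $1$. As $J=\ip{X'}{X'}$, we obtain $\Pi(\omega)=J+(1-J)=1$ and $\Pi(Y)\geq\frac12$.

The functions $P=2JY+X'$ and $Q=2JY-X'$ satisfy $KP=Q+1$ and $KQ=P-1$. Therefore \eqref{eq:L} gives
\[
\Pi(\cL_E(u,g))=\ip Qf+\ip1{u+g_-}=\Pi(u)+\ip P{g_-}+\ip Q{g_+}.
\]
Let $W_k(s)$ be the $k$th term of \eqref{eq:W}, including the prefactor, at $(X(s),X(R-s))$. The symmetries of $X$ and the relation $\theta(-\xi)=\pi-\theta(\xi)$ give
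\[
g_-=\epsilon\sum_kW_k+\Delta X',\qquad g_+=\epsilon\sum_k(-1)^{k+1}W_k-\Delta X' .
\]
Since $P+(-1)^{k+1}Q=2JZ_k$ and $\sum_k\ip{Z_k}{W_k}=\Gamma(\tau)$, this proves \eqref{eq:Pi}.

For the last claim we use Doeblin's argument. Choose $\delta\in(0,1)$ with $\delta P\leq1$. By \eqref{eq:pos}, the operator $L_1u=Lu-\delta\Pi(u)\omega$ is positive, and $\Pi L_1=(1-\delta)\Pi$. If $\Pi(u)=0$, then $Lu=L_1u$, and so $\Pi(|Lu|)\leq(1-\delta)\Pi(|u|)$. Finally $\|Lu\|_\infty=O(\Pi(|u|))$, because $P\geq X'(s_E)>0$ on $[0,s_E]$.
\end{proof}

The dependence of $q=q_E$ on $E$ is controlled by
\begin{equation}\label{eq:qE}
\|q_{E+e}-q_E\|_{L^1}=O(|e|^{1/2})
\end{equation}
on bounded intervals. Indeed, $X_{E+e}-X_E=O(|e|)$. On the set where $d$ is at most a large fixed multiple of $|e|$, both weights have integral $O(|e|^{1/2})$. Elsewhere they differ by $O(|e|d^{-3/2})$.

\subsubsection{Coordinates near the fold}

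Since $\Pi(Y_{E_*})>0$, the function $E\mapsto\Pi(X_E)$ has positive derivative near $E_*$. So a profile near $X_{E_*}$ can be written uniquely as
\[
a=X_E+w,\qquad\Pi(w)=0,\qquad e=E-E_*\text{ small}.
\]
Give $\ker\Pi$ an equivalent norm $\|\cdot\|$ in which $L=\cL_{E_*}(\cdot,0)$ is a strict contraction. Put $\Delta=r-R(E)$, $\rho=\|w\|+|\Delta|+\epsilon$ and
\begin{equation}\label{eq:D}
D=R_*-r-\epsilon\Gamma(\tau)=\epsilon\big(c-c_*(\tau)\big)/\gamma .
\end{equation}
By \eqref{eq:qE} and the H\"older continuity of $F$ and $W$, replacing $E$ by $E_*$ in $\cL_E(w,g)$, with the number $\Delta$ held fixed, causes an error $O(\rho|e|^{1/2})$. Lemmas~\ref{lem:return} and~\ref{lem:spec} now show that, when $\rho+|e|$ is small,
\begin{align}
\Pi(a^+)-\Pi(a)&=-2J\big(D+R(E)-R_*\big)+O\big(\rho(\rho+|e|)^{1/2}\big),\label{eq:drift}\\
\|w^+\|&\leq\vartheta\|w\|+O(|\Delta|+\epsilon),\label{eq:normal}
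\end{align}
for a fixed $\vartheta<1$. For \eqref{eq:normal} we have used that $e^+-e$ is comparable to, and has the sign of, the left side of \eqref{eq:drift}, so that $w^+=Lw+O(|\Delta|+\epsilon+\rho(\rho+|e|)^{1/2})$.

\subsubsection{Proof of part (a)}

Suppose that (a) fails along a sequence of parameters with $(c-c_*(\tau))\tau^{1/3}\to\infty$. Limits and the symbol $o$ refer to this sequence, and we pass to subsequences freely. Since $\Gamma$ is bounded, $c\to\infty$. By \eqref{eq:D}, $r\to r_\infty\leq R_*<2$, so Theorem~\ref{thm:local}(b) applies. Hence for each parameter value there is a solution such that $|\epsilon p|$ exceeds $1/100$ somewhere in every interval of length $\tau$. By Proposition~\ref{prop:bound}, $|\epsilon p|\leq r+\frac32\epsilon$ from some time on. In particular $r_\infty>0$.

Lemma~\ref{lem:avg}(a) gives $x'(s)=-F(x(s-r))+O(\epsilon^{1/2})$. Translate each $x$ by an amount that exceeds the time just mentioned by a quantity tending to infinity. By the Arzel\`a--Ascoli theorem, any such sequence of translates has a subsequence converging in $C^1_{\rm loc}$ to a bounded solution of \eqref{eq:avg} on $\R$, with delay $r_\infty$. This limit does not tend to zero. By Proposition~\ref{prop:global}, $r_\infty=R_*$ and the limit is a translate of $X_{E_*}$.

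As the translations were arbitrary, far enough along the sequence each $x$ has, after some time, consecutive zeros $z_0<z_1<\cdots$ whose profiles satisfy
\begin{equation}\label{eq:near}
\sup_j\|a_j-X_{E_*}\|_\infty=o(1).
\end{equation}
Thus \eqref{eq:drift} and \eqref{eq:normal} apply for every $j$. Also $\epsilon\tau\to R_*$, so \eqref{eq:D} gives $D>0$ and $\epsilon=o(D^{3/4})$.

Let $D_j=D+R(E_j)-R_*\geq D$. Then $e_j^2=O(D_j)$ by Proposition~\ref{prop:R}, and $|\Delta_j|=O(D_j+\epsilon)$. By \eqref{eq:normal}, for a sufficiently large fixed $C_1$ the numbers $y_j=\max\{\|w_j\|-C_1\epsilon,0\}$ satisfy $y_{j+1}\leq\vartheta y_j+O(D_j)$. Hence
\[
\sum_{j<k}y_j=O\Big(y_0+\sum_{j<k}D_j\Big).
\]
Put $b_j=y_j+D_j$. Uniformly in $j$ we have $b_j=o(1)$, $\rho_j=O(b_j+\epsilon)=o(b_j^{3/4})$ and $(\rho_j+|e_j|)^{1/2}=O(b_j^{1/4})$. The error in \eqref{eq:drift} is therefore $o(b_j)$. Summing, we find for a fixed parameter value far enough along the sequence that
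\[
\Pi(a_k)-\Pi(a_0)\leq y_0-J\sum_{j<k}D_j\leq y_0-JkD\quad\text{for all }k .
\]
As $k\to\infty$ this contradicts \eqref{eq:near}.

\subsubsection{Proof of part (b)}

Consider a sequence of parameters with $c\geq0$ and $(c_*(\tau)-c)\tau^{1/2}\to\infty$. Then $\tau\to\infty$. It suffices to prove the conclusion along a subsequence. If $A>\tau/10$ throughout, then $\epsilon\to0$, and by \eqref{eq:D} we may assume that $r\to r_\infty\in[R_*,10]$. So there are three cases.

\medskip\noindent\textbf{Case $A\leq\tau/10$.}
Take any initial function with $p<-\tau/5$. Whenever $p(t-\tau)\leq-\tau/5$ we have $p'(t)\geq\tanh(\tau/10)\geq0.95$. So $p$ reaches $-\tau/5$ at a first time $t_1$, and $p(t_1+\tau)\geq3\tau/4$. As $|p'|\leq1$, we have $p>\tau/5$ on $[t_1+\tau/2,t_1+3\tau/2]$. The argument now repeats with alternating signs. Since $|\bar h-p|\leq\frac12$, the conclusion follows.

\medskip
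In the other two cases we use, for a suitable $E\geq E_*$, the open set of initial functions with
\begin{equation}\label{eq:init}
|\epsilon p(t)-X_E(\epsilon(t-t_0))|<\epsilon,\qquad t_0-\tau\leq t\leq t_0 .
\end{equation}
By \eqref{eq:step}, each resulting $x$ has a zero near $\epsilon t_0+4R(E)$, with profile $X_E+O(|r-R(E)|+\epsilon)$. We show that all later profiles are $X_E+o(1)$. This is enough, because $\bar h(t)=\tau x(\epsilon t)/r+O(1)$, while $\max X_E=E-2/\pi>R(E)/2$ for all $E\geq E_*$ by Proposition~\ref{prop:R}.

\medskip\noindent\textbf{Case $r_\infty>R_*$.}
Fix $E>E_*$ with $R(E)=r_\infty$, and let $\sigma=|r-r_\infty|+\epsilon\to0$. By Lemma~\ref{lem:spec}(a), $\cL_E(\cdot,0)$ is a strict contraction in an equivalent norm on $C[0,S]$. By Lemma~\ref{lem:return}, for a large fixed $C_1$ the ball of radius $C_1\sigma$ about $X_E$ in that norm is invariant under $a\mapsto a^+$, once $\sigma$ is small. It contains the profiles arising from \eqref{eq:init}.

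\medskip\noindent\textbf{Case $r_\infty=R_*$.}
Here $D<0$ and $\sigma=|D|+\epsilon\to0$. By \eqref{eq:D}, $\epsilon^{3/2}=o(|D|)$, and hence $\sigma^{3/2}=o(|D|)$. Define $e_1>0$ by $R(E_*+e_1)-R_*=2\sigma$, so that $e_1$ is comparable to $\sigma^{1/2}$. We claim that, for a large fixed $C_1$ and small $\sigma$, the set of profiles with
\[
0\leq e\leq e_1,\qquad\|w\|\leq C_1\sigma
\]
is invariant. On this set $|\Delta|+\epsilon=O(\sigma)$, with a constant independent of $C_1$, so \eqref{eq:normal} preserves the bound on $w$. Also $e^+-e=O(\sigma)$, so we need only consider $e$ within $O(\sigma)$ of an endpoint. Near $0$, the right side of \eqref{eq:drift} is $2J|D|+O(\sigma^{3/2})>0$. Near $e_1$, it is $-2J(2\sigma-|D|)+o(\sigma)<0$. This proves the claim. The set contains the profiles arising from \eqref{eq:init} with $E=E_*+e_1/2$, and the proof is complete.\hfill$\square$

\subsection{Proof of Theorem~\ref{thm:sub}}\label{sec:pfsub}

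As in \cite{RKA,BH}, we describe solutions by their zeros. Let $m,n$ be as in \eqref{eq:cT}, and put
\[
\sigma=(-1)^m,\qquad\delta=\tau-n/4,\qquad g(t)=A\sin(2\pi t)+\sigma t .
\]
Since $c_T\geq\sqrt5>2$, the orbit $h_*$ is defined for $c$ near $c_T$. By \eqref{eq:phase}, $g(\alpha)=\sigma(\alpha+\delta)$ and
\[
g'(\alpha)=h_*'(\alpha)=\sqrt{c^2-4\pi^2\delta^2}+\sigma .
\]
This has positive derivative in $c$, and equals $\csc(\pi/2n)$ at $c=c_T$.

Let $(\alpha_j)$ be an $n$-periodic sequence close to $\alpha$. Put $z_j=j/2+\alpha_j$, and let $\chi=(-1)^j$ on $(z_j,z_{j+1})$. Define $h$ by $h'(t)=-\chi(t-\tau)+c\cos2\pi t$ and $h(z_0)=0$. Since $2\tau\notin\N$, the only jump of $\chi(t-\tau)$ in $[z_j,z_{j+1}]$ is at $z_{j-m}+\tau$. Integration shows that $h$ vanishes at every $z_j$ if and only if
\begin{equation}\label{eq:zeros}
g(\alpha_{j+1})+g(\alpha_j)=2\sigma(\alpha_{j-m}+\delta)\quad\text{for all }j .
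\end{equation}
In that case $h(t+n/2)=-h(t)$, and $h$ is uniformly close to $h_*$. Moreover $h'=h_*'\neq0$ in fixed neighbourhoods of the zeros of $h_*$. Hence $\sign h=\chi$ almost everywhere, and $h$ solves \eqref{eq:model}.

Now $m$ is invertible modulo $n$, and $m+1\equiv-m$. Put $y_l=g(\alpha_{lm})-g(\alpha)$ and take $j=(l+1)m$ in \eqref{eq:zeros}. Inverting $g$ near $\alpha$, we find that \eqref{eq:zeros} is equivalent to
\begin{equation}\label{eq:twist}
y_{l+1}+y_{l-1}=2b\,(y_l+a_2y_l^2+a_3y_l^3+\cdots),
\end{equation}
where
\[
b=\frac\sigma{g'(\alpha)},\qquad a_2=\frac{2\pi^2\sigma\delta}{g'(\alpha)^2},\qquad a_3=2a_2^2-\frac{g'''(\alpha)}{6g'(\alpha)^3}>2a_2^2 .
\]
At $c=c_T$ the coefficient $b$ equals $b_0=\sigma\sin(\pi/2n)=\cos\omega$, where $\omega=2\pi k/n$ and $k=(n-\sigma)/4$ is an integer coprime to $n$. Note that $c>c_T$ if and only if $b_0/b>1$.

We seek $n$-periodic solutions of \eqref{eq:twist} with $y_{-l}=y_l$. On such sequences $2b_0$ is a simple eigenvalue of the symmetric operator on the left side, with eigenvector $\cos\omega l$, and $2b$ crosses it with nonzero speed as $c$ varies. By the theorem on bifurcation from a simple eigenvalue \cite{CR}, there is a smooth branch of solutions $c=c(s)$, $y_l=s\cos\omega l+O(s^2)$, with $c(0)=c_T$ and with the remainder orthogonal to $\cos\omega l$. Taking the inner product of \eqref{eq:twist} with $\cos\omega l$ gives
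\begin{equation}\label{eq:branch}
\frac{b_0}b-1=\frac2{ns}\sum_{l=0}^{n-1}(a_2y_l^2+a_3y_l^3+\cdots)\cos\omega l .
\end{equation}

Let $n=3$. If $\delta\neq0$, the right side of \eqref{eq:branch} is $a_2s/2+O(s^2)$ with $a_2\neq0$. If $\delta=0$, then $a_2=0$ for all $c$, and the right side is $\frac34a_3s^2+O(s^3)$ with $a_3>0$.

Let $n\geq5$. The term of order $s$ in \eqref{eq:branch} vanishes, and the terms of order $s^2$ in \eqref{eq:twist} give
\[
y_l=s\cos\omega l+\frac{a_2b_0s^2}{2(1-b_0)}\Big(1-\frac{\cos2\omega l}{1+2b_0}\Big)+O(s^3).
\]
Hence
\[
\frac{b_0}b-1=\Big[\frac34a_3+\frac{b_0(1+4b_0)}{2(1-b_0)(1+2b_0)}\,a_2^2\Big]s^2+O(s^3).
\]
Here $b_0\geq-\sin(\pi/14)>-\frac14$, so the coefficient of $a_2^2$ is at least $-\frac1{16}$. Since $a_3>2a_2^2$, the bracket is positive.

In all cases $c(s)>c_T$ for small $s$ of a suitable sign, so the branch covers a right neighbourhood of $c_T$. As $k$ is coprime to $n$, the sequence $(\alpha_j)$ has least period $n$ for small $s\neq0$. Since $n$ is odd, $h$ has prime period $n$.\hfill$\square$

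\end{document}
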